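\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mg}{\overline{\mathcal{M}}_g}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tad}{\widetilde{\operatorname{ad}}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\tB}{\widetilde{\mathfrak{B}}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\tC}{\widetilde{C}}
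\newcommand{\tR}{\widetilde{R}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Deformation and Torelli theorems for conformal blocks]{Deformation and Torelli theorems for the algebra of conformal blocks over $\overline{\mathcal{M}}_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra of $\mathfrak{sl}_r$ conformal blocks extends the moduli spaces $\op{SU}_C(r)$ to a flat projective family over $\Mg$. For $r\ge 3$ and $g\ge 3$, we show that at every stable curve this family is the universal deformation of its fiber, and that the fiber determines the curve. We also find all isomorphisms between fibers. Thus the Deligne--Mumford compactification is itself a moduli space for these varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb{V}[m]=\mathbb{V}(\mathfrak{sl}_r,m)$ be the vector bundle of conformal blocks of level $m$ on the stack $\Mg$ of stable complex curves. The duals of these bundles form a sheaf of graded algebras
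\[
\mc{A}=\bigoplus_{m\ge 0}\mathbb{V}[m]^*.
\]
At a smooth curve $C$, the fiber $\mc{A}_C$ is the ring of generalized theta functions. Its $\op{Proj}$ is the moduli space $\op{SU}_C(r)$ of semistable bundles of rank $r$ with trivial determinant.

Belkale, Gibney and Kazanova asked what $\mc{A}_C$ means geometrically when $C$ is singular, and found that it need not be the section ring of a polarized variety \cite{BGK}. It is nevertheless finitely generated \cite{BG}, so there is a flat projective family
\begin{equation}\label{family}
\mc{X}=\op{Proj}\mc{A}\longrightarrow \Mg,\qquad\text{with fibers } X_C=\op{Proj}\mc{A}_C .
\end{equation}
The fibers over the boundary are defined by representation theory, and one would like to know how faithfully they follow the curve. A degeneration could lose information, as the Jacobian does at a separating node. It could also acquire deformations which have nothing to do with curves. We show that neither happens, at any point of $\Mg$.

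\begin{theorem}\label{Main}
Let $r\ge 3$ and $g\ge 3$, and let $C$ be any stable curve of genus $g$. Then $X_C$ has no nonzero vector fields, and the family \eqref{family} induces an isomorphism of deformation functors
\[
\op{Def}(C)\xrightarrow{\ \sim\ }\op{Def}(X_C).
\]
In particular, $X_C$ has a smooth universal deformation space of dimension $3g-3$, and all of its small deformations come from deformations of $C$.
\end{theorem}

Here $X_C$ is deformed as an abstract scheme. No polarization is fixed, and no condition is put on the singularities.

Isomorphisms of curves, tensor product with $r$-torsion line bundles, and dualization of vector bundles all induce isomorphisms between the varieties $X_C$ (Definition \ref{standard}). There are no others.

\begin{theorem}\label{Torelli}
Let $r\ge 3$, and let $C$ and $C'$ be stable curves of genus $g\ge 3$. The natural map
\[
\op{Isom}(C,C')\times \op{Pic}(C)[r]\times\ZZ/2\longrightarrow \op{Isom}(X_C,X_{C'})
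\]
is bijective. In particular, the variety $X_C$, and so also the graded algebra $\mc{A}_C$, determines $C$, and
\[
\op{Aut}(X_C)\cong\op{Pic}(C)[r]\rtimes(\op{Aut}(C)\times \ZZ/2).
\]
\end{theorem}

The two theorems together allow one to recover the curves in families.

\begin{corollary}\label{Moduli}
Let $r\ge3$ and $g\ge 3$, and let $\mc{Y}\to T$ be a flat projective morphism of schemes of finite type over $\CC$. The locus $T^\circ\subset T$ where the fiber is isomorphic to some $X_C$ is open. Over $T^\circ$ there is a canonical family of stable curves, and $\mc{Y}|_{T^\circ}$ is \'etale locally the pullback of $\mc{X}$ along the resulting map $T^\circ\to\Mg$. Consequently $\overline{M}_g$ is a coarse moduli space for the varieties $X_C$.
\end{corollary}

For Theorem \ref{Main} we work on the stack $\B$ of $\op{SL}_r$-bundles on $C$. In Section \ref{StableSection} we show that the stable bundles form a large open part of both $\B$ and $X_C$. In Section \ref{CohSection} we bound the second cohomology of the universal adjoint bundle on $\B\times C$ by $3g-3$. The main point there is that each node contributes at most one class, although the gluing data at the node involve all representations of $\op{SL}_r$. Section \ref{CompareSection} transfers this bound to $X_C$. In Section \ref{DefSection} we show that a nontrivial deformation of $C$ deforms $X_C$ nontrivially, by testing on one very unstable bundle. Theorem \ref{Torelli} is then reduced in Section \ref{IsomSection} to the case of smooth curves.

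\begin{remark}
Some restriction on $(r,g)$ is needed. Theorem \ref{Main} is false for the three unpointed families studied in \cite{BGK}, where $(r,g)=(2,2)$, $(2,3)$ and $(3,2)$; see Example \ref{small}. We do not treat the remaining cases with $r=2$ or $g=2$, nor marked points or other groups.
\end{remark}

\subsection{History}

For smooth curves there are two classical results behind our theorems.
\begin{enumerate}
\item Narasimhan and Ramanan \cite{NR} identified the deformations of the moduli space of bundles with fixed determinant, for coprime rank and degree, with those of the curve.
\item Mumford and Newstead \cite{MN} proved a Torelli theorem in rank two and odd degree. Kouvidakis and Pantev \cite{KP} proved it for all ranks and degrees, and found the automorphism groups. We use their theorem as an input.
\end{enumerate}
The idea of computing the cohomology of the universal adjoint bundle through both projections is taken from \cite{NR}. Our tool for this is Teleman's Borel--Weil--Bott theorem \cite{Tel}, which has been used in a similar way over smooth curves, for instance in \cite{LM}.

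For singular curves, Caporaso and Viviani \cite{CV} determined to what extent the compactified Jacobian and its theta divisor recover a stable curve. In higher rank, Torelli theorems have been proved for degenerations of Gieseker type, in coprime degree, over irreducible curves with one node \cite{BDK,BD}. We know of no earlier Torelli or deformation theorem in higher rank which holds over all of $\Mg$. Automorphism groups of decomposable bundles, which we use infinitesimally in Section \ref{DefSection}, also appear in the Torelli theorem of \cite{GGL} for the full stack of bundles on a smooth stacky curve.

Work on $\mc{A}$ at the boundary has mostly concerned its relation to the stack of bundles \cite{BF,BG}, and its finite generation, now known for marked curves and classical groups \cite{BG,MY,Wi,ZZ}.

\section{Notation and basic definitions}

We work over $\CC$. Put $G=\op{SL}_r$ and $\g=\mathfrak{sl}_r$. Except in Example \ref{small}, we assume $r\ge 3$ and $g\ge 3$.

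\subsection{The algebra of conformal blocks}

Let $\Bun(C)$ be the stack of $G$-bundles on a nodal curve $C$, that is, of vector bundles of rank $r$ with a trivialized determinant. It carries the line bundle $\mc{D}$ with fiber $\det R\Gamma(C,E)^{-1}$ at $E$.

\begin{theorem}[{\cite[Theorem 1.7]{BF}, \cite[Theorems 1.1 and 1.2]{BG}}]\label{known}
For a family $\mc{C}\to S$ of stable curves, let $\pi\colon\Bun(\mc{C}/S)\to S$ be the relative stack of $G$-bundles. Locally on $S$, the sheaf of graded algebras $\mc{A}_S$ is isomorphic to $\bigoplus_m\pi_*\mc{D}^m$. The family \eqref{family} is flat and projective, and its fibers are integral and normal.
\end{theorem}

Any line bundle $M$ on $C$ is given by a divisor supported at smooth points. Since $\det E$ is trivialized, it follows that
\begin{equation}\label{twist}
\det R\Gamma(C,E\otimes M)^{-1}\cong \mc{D}
\end{equation}
as line bundles on $\Bun(C)$. The same holds in families, \'etale locally on the base. By \eqref{twist} and Serre duality, $\mc{D}$ is also preserved by $E\mapsto E^*$.

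\begin{definition}\label{standard}
Let $\tau\colon C\to C'$ be an isomorphism, and let $\eta\in\op{Pic}(C)[r]=H^1(C,\mu_r)$. The maps $E\mapsto\tau_*(E\otimes\eta)$ and $E\mapsto\tau_*(E^*\otimes\eta)$ preserve $\mc{D}$, and so induce isomorphisms $X_C\to X_{C'}$. We call these the \textbf{standard isomorphisms} attached to the triples $(\tau,\eta,+)$ and $(\tau,\eta,-)$. They are defined in the same way in families.
\end{definition}

\begin{theorem}[{\cite[Theorems A and E]{KP}}]\label{KP}
Let $C$ and $C'$ be smooth curves of genus $g\ge 3$. If $\op{SU}_C(r)\cong \op{SU}_{C'}(r)$, then $C\cong C'$. If $C$ has no nontrivial automorphism and $r\ge 3$, then $\op{Pic}(C)[r]\rtimes\ZZ/2\to\op{Aut}(\op{SU}_C(r))$ is an isomorphism.
\end{theorem}

\subsection{Bundles on a stable curve}\label{bundles}

Fix a stable curve $C$ with $\delta$ nodes, and let $\nu\colon\tC=\coprod_vC_v\to C$ be its normalization. Let $D\subset\tC$ be the set of the $2\delta$ points above the nodes. For $p\in D$, write $p'$ for the other point above $\nu(p)$. If $C_v$ has genus $g_v$ and contains $d_v$ points of $D$, put
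\[
k_v=2g_v-2+d_v .
\]
Then $k_v\ge 1$ and $\sum k_v=2g-2$.

Put $\B=\Bun(C)$ and $\tB=\prod_v\Bun(C_v)$. These are smooth stacks, and $\dim\B=(r^2-1)(g-1)$. We write $\ad$ for the universal adjoint bundle on $\B\times C$. We write $\tad$ for the one on $\tB\times\tC$, and also for its pullback to $\B\times\tC$. For a point $y$ and a dominant weight $\lambda$, let $V_\lambda(y)$ be the vector bundle associated to the fiber of the universal $G$-bundle at $y$ and the irreducible representation $V_\lambda$. For the highest root $\theta$ we write $\ad_y=V_\theta(y)$.

A $G$-bundle on $C$ is a $G$-bundle on $\tC$ together with an isomorphism between its two fibers above each node. So $q\colon\B\to\tB$ is a smooth affine morphism with fiber $G^\delta$. A \textbf{labeling} $\vec\lambda$ assigns a dominant weight $\lambda_p$ to each $p\in D$, subject to $\lambda_{p'}=\lambda_p^*$. By the Peter--Weyl theorem,
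\begin{equation}\label{PW}
q_*\mc{O}_{\B}=\bigoplus_{\vec\lambda}V_{\vec\lambda},\qquad V_{\vec\lambda}=\bigotimes_{p\in D}V_{\lambda_p}(p).
\end{equation}

Let $Z$ be a closed substack of codimension at least $c$ in a smooth stack $\mathfrak{Y}$, and let $T$ be a scheme of finite type. For a vector bundle $F$ on $\mathfrak{Y}\times T$, we have
\begin{equation}\label{depth}
H^i_{Z\times T}(\mathfrak{Y}\times T,F)=0\quad\text{for } i<c.
\end{equation}
Each $\Bun(C_v)$ has open substacks of finite type whose complements have arbitrarily large codimension. By \eqref{depth}, cohomology in any bounded range of degrees can be computed on these, and on their preimages in $\B$. We may therefore use the K\"unneth formula and commute cohomology with the sum \eqref{PW}. It also follows that direct images on $\tC$ and $C$ are quasi-coherent, and that their spaces of sections over affine open sets have countable dimension.

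\subsection{The Borel--Weil--Bott theorem at level zero}

Let $\rho$ be the half sum of the positive roots. Consider the hyperplanes $(x,\alpha)\in r\ZZ$, where $\alpha$ is a root and $(\theta,\theta)=2$. For a dominant weight $\lambda$, put $\ell(\lambda)=\infty$ if $\lambda+\rho$ lies on one of them. Otherwise let $\ell(\lambda)$ be the number of them which separate $\lambda+\rho$ from $\rho$. Then
\[
\ell(\lambda)=0\iff\lambda=0,\qquad\qquad \ell(\lambda)=1\iff\lambda=\theta .
\]

\begin{theorem}[{\cite[Theorem 3]{Tel}}]\label{BWB}
Let $y_1,\dots,y_n$ be distinct points on a smooth connected projective curve $\Sigma$. Then $H^i\big(\Bun(\Sigma),\bigotimes_j V_{\lambda_j}(y_j)\big)$ has dimension one if $i=\sum_j\ell(\lambda_j)$, and is zero otherwise.
\end{theorem}

By the K\"unneth formula, the same statement holds on $\tB$ for distinct points of $\tC$.

\section{The locus of stable bundles}\label{StableSection}

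We use stability with respect to the dualizing sheaf. If a subsheaf $F$ of a $G$-bundle $E$ has rank $r_v$ on $C_v$, put
\[
\sigma(F)=\chi(F)+\tfrac12\sum_v r_vk_v .
\]
Then $\sigma(E)=0$, and $E$ is stable if $\sigma(F)<0$ for every subsheaf $F\neq 0,E$. Let $\U\subset\B$ be the open substack of stable bundles.

\begin{proposition}\label{codim}
The complement of $\U$ in $\B$ has codimension at least $r$.
\end{proposition}

\begin{proof}
A bundle outside $\U$ has a saturated subsheaf $F\ne0,E$ with $\sigma=\sigma(F)\ge 0$. Such an $F$ consists of the sections of $E$ which lie in given subbundles $F_v\subset E|_{C_v}$, say of rank $r_v$ and degree $f_v$. At a node $e$, the two branches give two subspaces of the fiber of $E$. Let $a_e$ and $b_e$ be their dimensions, and $m_e$ the dimension of their intersection. Then $\chi(F)=\sum_v\chi(F_v)-\sum_e(a_e+b_e-m_e)$, so
\begin{equation}\label{sigma}
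\sigma=\sum_vf_v-\sum_e\Big(\frac{a_e+b_e}{2}-m_e\Big).
\end{equation}

Fix these numerical data. The stack of pairs $(E|_{C_v},F_v)$ has dimension
\[
\dim\Bun(C_v)-rf_v-r_v(r-r_v)(g_v-1).
\]
The condition on the gluing at $e$ has codimension $m_e(r-a_e-b_e+m_e)$ in $G$. So the stack of pairs $(E,F)$ has dimension $\dim\B-c$, where, after eliminating $\sum f_v$ by \eqref{sigma},
\begin{equation}\label{count}
c=\frac12\sum_vr_v(r-r_v)k_v+\frac12\sum_e\big((a_e-m_e)^2+(b_e-m_e)^2\big)+r\sigma .
\end{equation}
The number $c$ is an integer, and we must show that $c\ge r$. All the terms in \eqref{count} are nonnegative. The node $e$ contributes at least $(a_e-b_e)^2/2$. Let $N$ be the sum of the $k_v$ for which $0<r_v<r$, so that the first sum contributes at least $(r-1)N/2$.

If all the $r_v$ are equal, then $N=2g-2\ge 4$, and
\begin{equation}\label{constant}
c\ge 2(r-1).
\end{equation}
Assume now that they are not all equal, so that the second sum is positive. If $N\ge 2$, then $c>r-1$. If $N=0$, then some node has $|a_e-b_e|=r$, and $c\ge r^2/2$.

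Suppose that $N=1$. Then exactly one component has rank $s$ with $0<s<r$, and it has $k_v=1$. If both ranks $0$ and $r$ occur, a shortest chain of components from rank $0$ to rank $r$ gives
\[
c\ge\tfrac12\big(s(r-s)+s^2+(r-s)^2\big)\ge \tfrac38r^2\ge r .
\]
Otherwise, put $t=s$ if the other ranks are all $0$, and $t=r-s$ if they are all $r$. Then
\[
c\ge\tfrac12t(r-t)+\tfrac12t^2+r\sigma=r\big(\tfrac t2+\sigma\big).
\]
By the definition of $\sigma$, we have $2\sigma\equiv\sum r_vk_v\equiv t\pmod 2$. So $t/2+\sigma$ is a positive integer, and $c\ge r$.
\end{proof}

\begin{proposition}\label{open}
The stack $\U$ is a $\mu_r$-gerbe over a smooth variety $U$. The sections of the powers of $\mc{D}$ define an open immersion $U\subset X_C$, and its complement has codimension at least two.
\end{proposition}

\begin{proof}
Stable bundles are simple. So $\U$ is a $\mu_r$-gerbe over the locally closed subscheme $U$ of Simpson's moduli space \cite[Theorem 1.21]{Si} which parametrizes stable locally free sheaves with trivial determinant. Since $\U$ is smooth, so is $U$.

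Let $P(n)=\chi(E\otimes\omega_C^n)$. In Simpson's construction, for suitable $m\gg n\gg 0$, a power of
\[
\det H^0(E\otimes\omega_C^m)^{P(n)}\otimes\det H^0(E\otimes\omega_C^n)^{-P(m)}
\]
descends to an ample line bundle. By \eqref{twist}, the displayed line bundle is $\mc{D}^{P(m)-P(n)}$ on $\U$. So a positive power of $\mc{D}$ is ample on $U$, and $U$ is an open subscheme of the $\op{Proj}$ of its section ring. This $\op{Proj}$ is $X_C$, because $H^0(\U,\mc{D}^j)=H^0(\B,\mc{D}^j)$ by Proposition \ref{codim}.

Suppose that $X_C\setminus U$ contains a prime divisor $\Delta$. For $j$ large and divisible, $\mc{O}_{X_C}(j)$ has a rational section with a pole along $\Delta$ and no other pole. Its restriction to $U$ is a section of $\mc{D}^j$ which does not lie in $\mc{A}_C$, a contradiction.
\end{proof}

\section{Cohomology of the universal adjoint bundle}\label{CohSection}

The goal of this section is the following estimate.

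\begin{theorem}\label{Coh}
We have $H^1(\B\times C,\ad)=0$ and $\dim H^2(\B\times C,\ad)\le 3g-3$.
\end{theorem}

\subsection{Outline of proof}

Let $R^i$ be the $i$-th direct image of $\ad$ under $\B\times C\to C$. Let $\tR^i$ be that of $\tad$ under $\B\times\tC\to\tC$.
\begin{enumerate}
\item In Section \ref{classes} we write down generators for some of the groups in Theorem \ref{BWB}.
\item In Section \ref{normalization} we study $\tR^i$ for $i\le 2$. Nonzero labelings matter only when the moving point of $\tC$ meets $D$.
\item In Section \ref{nodes} we pass from $\tC$ to $C$.
\end{enumerate}

\subsection{Classes of degree one}\label{classes}

The connections on the universal bundle in the direction of $\tC$ form a torsor. Let
\[
a\in H^1(\tB\times\tC,\tad\otimes\Omega_{\tC})
\]
be its class. Restricting to a point $y$ and choosing a local parameter there, we get $a_y\in H^1(\tB,\ad_y)$. This is the class of the torsor of identifications of the bundle on the double point $2y$ with a constant one. Consequently the extension
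\begin{equation}\label{jet}
0\to\ad_y\to\tad|_{2y}\to\ad_y\to 0
\end{equation}
has class $\pm[a_y,\,\cdot\,]$.

Fix a very ample line bundle $M$ on $C$ which embeds $C$ as a scheme-theoretic intersection of quadrics. Any high power of an ample line bundle will do \cite{Mu}. Here and in Section \ref{DefSection} we test on the $G$-bundle
\begin{equation}\label{E0}
E_0=M\oplus\mc{O}\oplus M^{-1}\oplus\mc{O}^{\oplus (r-3)} .
\end{equation}

\begin{lemma}\label{nonzero}
\begin{enumerate}
\item For all $y\in\tC$, we have $a_y\neq0$.
\item For $p\in D$, we have $a_p\cup a_{p'}\ne 0$ in $H^2(\tB,\ad_p\otimes\ad_{p'})$.
\item If $e=\nu(p)$ is a node, the pullbacks of $a_p$ and $a_{p'}$ are linearly independent in $H^1(\B,\ad_e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\subset H^0(C,M)$ be the space of sections which vanish at $\nu(y)$, regarded as a vector group. It acts on $E_0$ by $s\mapsto 1+se_{12}$, where $e_{12}$ is the elementary matrix. This gives a morphism $BH\to\B$.

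Since $H$ acts trivially on the fiber at $y$, the bundle $\ad_y$ pulls back to the trivial representation $\g$. We have $H^\bullet(BH,\mc{O})=\bigwedge^\bullet H^*$. The element $s$ changes a trivialization over $2y$ by $d_y(s)e_{12}$, where $d_y\in H^*$ is the derivative at $y$. So $a_y$ pulls back to $\pm d_y\otimes e_{12}$. As $M$ is very ample, $d_y\neq 0$, and at a node $d_p$ and $d_{p'}$ are linearly independent. All three statements follow.
\end{proof}

\subsection{Direct images on the normalization}\label{normalization}

\begin{lemma}\label{tilde}
We have $\tR^0=0$, and $a$ induces an isomorphism $T_{\tC}\cong\tR^1$. The sheaf $\tR^2$ is supported on $D$, and has length at most one at each point.
\end{lemma}

\begin{proof}
By \eqref{PW}, $\tR^i=\bigoplus_{\vec\lambda}R^i_{\vec\lambda}$, where $R^i_{\vec\lambda}$ is the $i$-th direct image of $\tad\otimes V_{\vec\lambda}$ under $\tB\times\tC\to\tC$. Let $t$ be a local parameter at $y\in\tC$, and write $[t]$ for the kernel of multiplication by $t$ on a stalk at $y$. There are exact sequences
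\begin{equation}\label{fiber}
0\to R^i_{\vec\lambda}/t\to H^i(\tB,\ad_y\otimes V_{\vec\lambda})\to R^{i+1}_{\vec\lambda}[t]\to 0 .
\end{equation}

We use the following observation. Suppose that, at every point of an affine open subset of $C_v$, the local parameter acts bijectively on the stalk of a quasi-coherent sheaf. Then the sections over that open set form a vector space over $\CC(C_v)$. If they have countable dimension over $\CC$, they are zero.

\smallskip
\emph{The zero labeling.} By Theorem \ref{BWB} and Lemma \ref{nonzero}(1), the middle term of \eqref{fiber} vanishes for $i\ne1$, and is spanned by $a_y$ for $i=1$. Hence $R^0_0=0$, the sheaf $R^1_0$ is torsion free, and $a\colon T_{\tC}\to R^1_0$ is an isomorphism on all fibers. Also $R^2_0[t]=R^2_0/t=0$ at every point. By the observation, $a$ is an isomorphism and $R^2_0=0$.

\smallskip
\emph{Nonzero labelings.} Now at least two points of $D$ have nonzero labels. For $y\notin D$, the middle term of \eqref{fiber} vanishes for $i\le 2$, by Theorem \ref{BWB}. So $R^i_{\vec\lambda}$ is a torsion sheaf supported on $D$ for $i\le 2$.

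Take $y=p\in D$. Decompose $\g\otimes V_{\lambda_p}$ into irreducible representations, and apply Theorem \ref{BWB}. Some point of $D\setminus\{p\}$ has a nonzero label, so $H^0(\tB,\ad_p\otimes V_{\vec\lambda})=0$. By \eqref{fiber}, we get $R^0_{\vec\lambda}=R^1_{\vec\lambda}=0$.

If $R^2_{\vec\lambda}$ is nonzero at $p$, then $H^1(\tB,\ad_p\otimes V_{\vec\lambda})\ne0$. In that case exactly one point of $D\setminus\{p\}$ has a nonzero label, and this label is $\theta$. So $\lambda_p=\lambda_{p'}=\theta$, and all other labels are zero. For this labeling,
\[
H^1(\tB,\ad_p\otimes\ad_p\otimes\ad_{p'})=\CC\cdot(\kappa\otimes a_{p'}),
\]
where $\kappa\in\g\otimes\g$ is the Casimir tensor.

Tensor \eqref{jet} with $\ad_p\otimes\ad_{p'}$. Up to sign, the connecting homomorphism sends $\kappa\otimes a_{p'}$ to the image of $a_p\cup a_{p'}$ under the map
\[
\g\to\g\otimes\g,\qquad x\mapsto([x,\,\cdot\,]\otimes1)\kappa ,
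\]
applied at $p$. This map is a split injection of representations. So the image is nonzero, by Lemma \ref{nonzero}(2). It follows that $H^1(\tB,\tad|_{2p}\otimes V_{\vec\lambda})$ has dimension at most one. This group surjects onto $R^2_{\vec\lambda}[t^2]$. A torsion module whose $t^2$-torsion has length at most one has itself length at most one.
\end{proof}

\subsection{Proof of Theorem \ref{Coh}}\label{nodes}

On $\B\times C$ there is an exact sequence
\begin{equation}\label{nodeseq}
0\to\nu_*\big(\tad(-D)\big)\to\ad\to\bigoplus_e\ad_e\to0,
\end{equation}
where $e$ runs over the nodes. Put $B^i_e=H^i(\B,\ad_e)$, viewed as a skyscraper sheaf at $e$. By \eqref{fiber} and Lemma \ref{tilde}, $B^0_e=0$. So $R^0=0$, and we have an exact sequence
\[
0\to\nu_*\big(T_{\tC}(-D)\big)\to R^1\to\bigoplus_eB^1_e\xrightarrow{\ \partial^1\ }\nu_*\big(\tR^2(-D)\big)\to R^2\to\bigoplus_eB^2_e\xrightarrow{\ \partial^2\ }\nu_*\big(\tR^3(-D)\big).
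\]

Let $e=\nu(p)$. The sequence \eqref{nodeseq} maps to the direct image under $\nu$ of $0\to\tad(-D)\to\tad\to\tad|_D\to0$, with $\ad_e$ mapping diagonally to $\ad_p\oplus\ad_{p'}$. So on $B^i_e$, the map $\partial^i$ is the pair formed by the connecting homomorphisms of this second sequence at $p$ and at $p'$. Therefore
\[
\ker(\partial^i|_{B^i_e})=I^i_p\cap I^i_{p'},
\]
where $I^i_p\subset B^i_e$ is the image of the stalk $\tR^i_p$.

For $i=1$, the spaces $I^1_p$ and $I^1_{p'}$ are spanned by $a_p$ and $a_{p'}$. By Lemma \ref{nonzero}(3), $\partial^1$ is injective and $\dim B^1_e\ge2$. The target of $\partial^1$ is supported at the nodes and has length at most two at each, by Lemma \ref{tilde}. So $\partial^1$ is an isomorphism.

For $i=2$, Lemma \ref{tilde} gives $\dim I^2_p\le 1$. We conclude that $R^1=\nu_*(T_{\tC}(-D))$, and that $R^2$ is supported at the nodes, with length at most one at each.

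Since $C$ is stable, $H^0(\tC,T_{\tC}(-D))=0$ and $h^1(\tC,T_{\tC}(-D))=3g-3-\delta$. The Leray spectral sequence gives $H^1(\B\times C,\ad)=0$ and
\[
\dim H^2(\B\times C,\ad)\le(3g-3-\delta)+\delta=3g-3 . \qed
\]

\section{Restriction to the stable locus}\label{CompareSection}

\begin{proposition}\label{compare}
For $i=0,1$, we have $H^{i+1}(\B\times C,\ad)\cong H^{i+1}(\U\times C,\ad)\cong H^i(U,T_U)$.
\end{proposition}

Over the locus of simple bundles, the only nonzero direct image of $\ad$ on $\B$ is the first, and it is the tangent bundle. This gives the second isomorphism. For $r\ge 4$, the first one follows from Proposition \ref{codim} and \eqref{depth}. The rest of this section treats the case $r=3$.

\subsection{Non-simple bundles of rank three}

An \textbf{elliptic tail} is an irreducible component $Y\subset C$ of arithmetic genus one which meets the rest of $C$ in one point. Let $Z_Y\subset\B$ be the closed locus where $E|_Y$ is not semistable. Let $W\subset\B$ be the closed locus where $E$ is not simple.

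\begin{lemma}\label{simple}
For $r=3$, the complement of $\bigcup_YZ_Y$ in $W$ has codimension at least four in $\B$.
\end{lemma}

\begin{proof}
A decomposable bundle has a proper summand of nonnegative degree. By \eqref{constant}, such bundles have codimension at least four. Any other non-simple bundle has an endomorphism $s\ne0$ with $s^2=0$. We count the pairs $(E,s)$ for which $s$ is nonzero exactly on the components of a given subcurve $Y$, and vanishes at a given set of nodes.

Suppose $C_v$ lies over $Y$, and $s$ vanishes at $z_v$ of the points of $D\cap C_v$. The saturated image and the kernel of $s$ form a full flag in $E|_{C_v}$, with successive quotients $L_1,L_2,L_3$. Then $s$ is a nonzero section of $L_1\otimes L_3^{-1}$, a line bundle of some degree $n\ge z_v$. The stack of bundles with such a flag has dimension $5(g_v-1)-2n$. The map from it to the Picard stack given by $L_1\otimes L_3^{-1}$ is smooth, and the Picard stack has dimension $g_v-1$. The divisor of $s$ depends on $n-z_v$ parameters. So the pairs $(E|_{C_v},s)$ have dimension at most
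\[
4(g_v-1)-n-z_v\le 4(g_v-1)-2z_v .
\]

The gluing at a node must respect $s$. It has $8$ parameters if $s$ vanishes there, and $4$ otherwise. Assign half of these to each branch. A component over $Y$ then contributes at most
\[
4(g_v-1)-2z_v+4z_v+2(d_v-z_v)=2k_v ,
\]
and any other component contributes $4k_v$. So the pairs $(E,s)$ have dimension at most $\dim\B-2k_Y$, where $k_Y$ is the sum of the $k_v$ over $Y$. Since $s$ can be scaled, their image in $\B$ has codimension at least $2k_Y+1$.

It remains to consider $k_Y=1$. Then $Y$ is an elliptic tail, or a smooth rational curve with three attaching points, and $s$ vanishes at the attaching points. In the first case $E|_Y$ is not semistable. In the second, $E|_Y=\bigoplus\mc{O}(n_i)$ with $n_1\ge n_2\ge n_3$, $\sum n_i=0$ and $n_1-n_3\ge3$. This splitting type has codimension $h^1(\op{End}E|_Y)$. If $n_1-n_3=3$, the type is $(2,-1,-1)$ or $(1,1,-2)$, and the codimension is four. If $n_1-n_3\ge4$, it is at least five.
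\end{proof}

\subsection{Elliptic tails}

\begin{lemma}\label{tail}
Let $r=3$, and let $Y$ be an elliptic tail. Then $Z_Y$ has codimension at least three, and $H^3_{Z_Y\times C}(\B\times C,\ad)=0$.
\end{lemma}

\begin{proof}
The locus $Z_Y$ is the preimage of the non-semistable locus $Z\subset\Bun(Y)$. The count \eqref{count} is valid on the curve $Y$ by itself. There $k_v=0$, and $\sigma=\chi(F)\ge1$ for a destabilizing subsheaf $F$. So $Z$ has codimension at least three. Moreover, a general point of a component of codimension three is an extension
\[
0\to F\to E\to Q\to0
\]
of vector bundles, with $\deg F=1$.

By generic smoothness, the normal space to $Z$ at such a point is $N=H^1(Y,F^*\otimes Q)$. Since $\dim N=3=-\chi(F^*\otimes Q)$, we have $H^0(F^*\otimes Q)=0$. As $\omega_Y$ is trivial, Serre duality shows that the extension splits. So $\op{Aut}(E)$ contains a copy of $\mathbb{G}_m$ which acts on $F^*\otimes Q$, and hence on $N$, by a nontrivial character $\xi$.

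Let $\mc{H}=\mc{H}^3_Z(\mc{O}_{\Bun(Y)})$. By \eqref{depth}, it has no nonzero local sections supported in codimension four or more. Near a general point of a component of codimension three, it has an increasing filtration with quotients $\det N\otimes\op{Sym}^jN$ for $j\ge0$. On these, $\mathbb{G}_m$ acts by $\xi^{3+j}$. For $y\in Y$, it acts on $\ad_y$ by the characters $\xi^{-1}$, $1$ and $\xi$. So the tensor products have no invariants, and
\begin{equation}\label{weights}
H^0(\Bun(Y),\mc{H}\otimes\ad_y)=0 .
\end{equation}

The group in the lemma is $H^0(\B\times C,\mc{H}\otimes\ad)$, where $\mc{H}$ is pulled back from $\Bun(Y)$. As $C$ is reduced, it suffices to show that $H^0(\B,\mc{H}\otimes\ad_y)=0$ for every smooth point $y\in C$. Write $C=Y\cup Y'$, with $p\in Y$ glued to $p'\in Y'$. Applying the Peter--Weyl theorem at this node, we get
\[
H^0(\B,\mc{H}\otimes\ad_y)=\bigoplus_\lambda H^0\big(\Bun(Y)\times\Bun(Y'),\ \mc{H}\otimes V_\lambda(p)\otimes V_{\lambda^*}(p')\otimes\ad_y\big).
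\]
Each summand is a tensor product of a factor from $Y$ and a factor from $Y'$. By \eqref{PW} for $Y'$ and Theorem \ref{BWB}, the second factor vanishes unless $\lambda=0$ and $y\in Y$. In that case the first factor vanishes by \eqref{weights}.
\end{proof}

\subsection{Proof of Proposition \ref{compare} for $r=3$}

The loci $Z_Y$ for distinct tails meet in codimension at least six. By Lemma \ref{tail}, \eqref{depth} and the Mayer--Vietoris sequence, removing $\bigcup_YZ_Y$ from $\B$ does not change $H^j(\B\times C,\ad)$ for $j\le2$. By Lemma \ref{simple} and \eqref{depth}, neither does removing what is left of $W$.

Let $\B'$ be the resulting open substack. It consists of simple bundles, so $H^{i+1}(\B'\times C,\ad)=H^i(\B',T)$, where $T$ is the tangent bundle. The complements of $\B'\cap\U$ in $\B'$ and in $\U$ have codimension at least three. So \eqref{depth} gives
\[
H^i(\B',T)=H^i(\B'\cap\U,T)=H^i(\U,T)\qquad\text{for } i\le 1. \qed
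\]

\section{Deformations of the fibers}\label{DefSection}

\begin{proposition}\label{inject}
Let $C_\epsilon$ be a deformation of $C$ over $\CC[\epsilon]/(\epsilon^2)$, and let $X_\epsilon$ be the induced deformation of $X_C$. If $X_\epsilon$ is trivial, then so is $C_\epsilon$.
\end{proposition}

\begin{proof}
\emph{Step 1: the universal bundle extends to $\B\times C_\epsilon$.} Let $\U_\epsilon$ be the stable locus in the relative stack of $G$-bundles on $C_\epsilon$. It is a flat deformation of $\U$. By Theorem \ref{known}, the morphism $\U\to X_C$ extends to a morphism $\U_\epsilon\to X_\epsilon$. By Proposition \ref{open}, $\U\to X_C$ is \'etale, and so it has a unique flat lift over $X_\epsilon$. Hence $\U_\epsilon$ is the trivial deformation of $\U$. The universal bundle on $\U\times C$ therefore extends to $\U\times C_\epsilon$.

The obstruction to extending the universal $G$-bundle from $\B\times C$ to $\B\times C_\epsilon$ is a class in $H^2(\B\times C,\ad)$. We have just seen that it restricts to zero on $\U\times C$. This restriction map is injective, by Proposition \ref{codim} and \eqref{depth}. So the extension exists.

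\smallskip
\emph{Step 2: restriction to an unstable point.} Let $\Gamma$ be the automorphism group of the $G$-bundle $E_0$ in \eqref{E0}. Pull the extension back along $B\Gamma\to\B$. We get a lift $E_\epsilon$ of $E_0$ to $C_\epsilon$, together with a lift of the action of $\Gamma$.

The diagonal torus of $G$ lies in $\Gamma$, and it splits $E_\epsilon$ into line bundles $M_1,\dots,M_r$. The action of $\Gamma$ gives a homomorphism of Lie algebras
\[
\phi\colon H^0(C,\op{ad}E_0)\to H^0(C_\epsilon,\op{End}E_\epsilon).
\]
It is equivariant for the torus, and reduces to the inclusion modulo $\epsilon$. On root spaces it gives linear maps
\[
\phi_{12}\colon H^0(M)\to H^0(M_1\otimes M_2^{-1}),\qquad
\phi_{23}\colon H^0(M)\to H^0(M_2\otimes M_3^{-1}),
\]
and $\phi_{13}\colon H^0(M^2)\to H^0(M_1\otimes M_3^{-1})$. From $[se_{12},te_{23}]=st\,e_{13}$ we get
\begin{equation}\label{bracket}
\phi_{12}(s)\,\phi_{23}(t)=\phi_{13}(st).
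\end{equation}

The sections $\phi_{12}(s)$ have no common zero. They define a morphism $f\colon C_\epsilon\to\mathbb{P}(H^0(M)^*)$ which extends the embedding of $C$. The right side of \eqref{bracket} is symmetric in $s$ and $t$, so locally $\phi_{23}$ is $\phi_{12}$ times a unit. If $\sum s_it_i=0$ in $H^0(M^2)$, then \eqref{bracket} now gives $\sum\phi_{12}(s_i)\phi_{12}(t_i)=0$. Thus every quadric containing $C$ pulls back to zero under $f$.

By the choice of $M$, the morphism $f$ factors through $C$. This retraction $C_\epsilon\to C$ trivializes $C_\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Put $X=X_C$. As $X$ is reduced, its first order deformations are classified by $\op{Ext}^1(\Omega_X,\mc{O}_X)$ \cite[Theorem 2.4.1]{Se}. Since $X$ is normal, Proposition \ref{open} shows that $\mc{O}_X$ has depth at least two along $X\setminus U$. So the restriction maps
\[
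\op{Ext}^i(\Omega_X,\mc{O}_X)\to H^i(U,T_U)
\]
are injective for $i=0,1$. By Proposition \ref{compare} and Theorem \ref{Coh}, we obtain
\[
H^0(X,T_X)=0,\qquad \dim\op{Ext}^1(\Omega_X,\mc{O}_X)\le3g-3 .
\]

The first statement implies that deformations of $X$ have no nontrivial automorphisms, and that $\op{Def}(X)$ is pro-representable, say by a complete local ring $\Lambda$. The functor $\op{Def}(C)$ is pro-represented by a power series ring $\Lambda_0$ in $3g-3$ variables. By Proposition \ref{inject} and the dimension bound, $\op{Def}(C)\to\op{Def}(X)$ is bijective on tangent spaces. So $\Lambda\to\Lambda_0$ is surjective, and $\Lambda$ has embedding dimension $3g-3$. Hence $\Lambda\cong\Lambda_0$. \qed

\section{Isomorphisms between the fibers}\label{IsomSection}

Choose an \'etale surjection $S\to\Mg$ from a scheme of finite type, and let $\mc{X}_S\to S$ be the pullback of \eqref{family}. For a flat projective morphism $\mc{Y}\to T$ of schemes of finite type, let $I(\mc{Y})\to T\times S$ be the scheme of triples $(t,s,\varphi)$ with $\varphi\colon\mc{Y}_t\xrightarrow{\sim}\mc{X}_s$. It is locally of finite type.

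\begin{lemma}\label{etale}
The projection $I(\mc{Y})\to T$ is \'etale.
\end{lemma}

\begin{proof}
Fix a closed point $(t,s,\varphi)$. A morphism to $T$ from a local Artin scheme, centered at $t$, gives a deformation of $\mc{X}_s$ by way of $\varphi$. By Theorem \ref{Main}, this deformation is isomorphic to the pullback of $\mc{X}_S$ along a unique morphism to $S$ centered at $s$, and the isomorphism is unique. So the projection induces isomorphisms of complete local rings.
\end{proof}

Put $J=I(\mc{X}_S)$. Both projections $J\to S$ are \'etale, so $J$ is smooth. They give two families of stable curves $\mc{C}_1,\mc{C}_2$ over $J$, and there is a universal isomorphism $\Phi\colon\mc{X}_1\to\mc{X}_2$ between the corresponding pullbacks of $\mc{X}$. Let $J^\circ\subset J$ be the open set where both curves are smooth and have no nontrivial automorphisms. It is dense because $g\ge 3$.

\begin{lemma}\label{curves}
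There is a unique isomorphism $\tau\colon\mc{C}_1\to\mc{C}_2$ over $J$. It is compatible with the composition map $J\times_SJ\to J$.
\end{lemma}

\begin{proof}
The scheme $\op{Isom}_J(\mc{C}_1,\mc{C}_2)$ is finite over $J$ \cite[Theorem 1.11]{DM}. By Theorem \ref{KP}, it has exactly one point above each closed point of $J^\circ$. So the reduced closure of the preimage of $J^\circ$ is finite and birational over $J$. As $J$ is smooth, this closure is a section. Uniqueness and compatibility hold wherever the curves have no automorphisms. This locus is dense in the smooth schemes $J$ and $J\times_SJ$, so they hold everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{Torelli}}

An isomorphism $\varphi\colon X_C\to X_{C'}$ gives a point of $J$. By Lemma \ref{curves}, $C\cong C'$. We show that $\varphi$ is standard.

Let $\Psi$ be the automorphism of $\mc{X}_1$ obtained by composing $\Phi$ with the inverse of the isomorphism induced by $\tau$. Take a small polydisc $B\subset J$ around $\varphi$. Then $\mc{C}_1|_B$ is a universal deformation of $C$. For $b\in B\cap J^\circ$, Theorem \ref{KP} shows that $\Psi_b$ is given by a unique class $\eta_b\in H^1(\mc{C}_{1,b},\mu_r)$ and a unique sign. Locally on $B\cap J^\circ$ there are finitely many candidates, and each agrees with $\Psi$ on a closed set. So $\eta_b$ and the sign are locally constant.

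In particular, $\eta_b$ is invariant under the Dehn twist in the vanishing cycle $\gamma_e$ of each node $e$. If $\gamma_e$ is separating, then it is homologous to zero. If it is not, then its homology class is primitive, and the Picard--Lefschetz formula shows that $\eta_b$ is trivial on it. So $\eta_b$ factors through
\[
H_1(\mc{C}_{1,b},\ZZ)/\langle\gamma_e\rangle=H_1(C,\ZZ).
\]
It therefore comes from a class $\eta\in H^1(C,\mu_r)=H^1(\mc{C}_1|_B,\mu_r)$. The standard automorphism of $\mc{X}_1|_B$ given by $\eta$ and the sign agrees with $\Psi$ over $B\cap J^\circ$, and hence over $B$. Thus $\varphi$ is standard.

For injectivity, note that a triple as in Definition \ref{standard} extends over a small universal deformation of $C$. It thus defines a local section of $J\to S$. If two triples give the same isomorphism $X_C\to X_{C'}$, these sections agree, since $J\to S$ is \'etale. By Theorem \ref{KP}, the extended triples then agree at the nearby smooth curves without automorphisms. By continuity, they agree at $C$. \qed

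\subsection{Proof of Corollary \ref{Moduli}}

The locus $T^\circ$ is the image of $I=I(\mc{Y})$, so it is open by Lemma \ref{etale}. On the \'etale cover $I\to T^\circ$, the family $\mc{Y}$ is the pullback of $\mc{X}_S$ along $I\to S$. Comparing two such descriptions gives a morphism $I\times_TI\to J$. By Lemma \ref{curves}, the pullback of $\tau$ is a descent datum for the family of stable curves on $I$. This gives the map $T^\circ\to\Mg$, compatibly with base change.

By Theorem \ref{Torelli}, the resulting map from isomorphism classes of the varieties $X_C$ to points of $\overline{M}_g$ is a bijection. Finally, take any natural transformation from families of the $X_C$ to a scheme. Applied to $\mc{X}$, it factors uniquely through $\overline{M}_g$. Since every family is \'etale locally pulled back from $\mc{X}$, it factors through $\overline{M}_g$ on all families. \qed

\section{Examples}

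\begin{example}
Let $C$ be obtained by gluing smooth curves $C_1$ and $C_2$, each of genus at least two, at points $p_1$ and $p_2$. The principally polarized Jacobian of $C$ does not depend on $(p_1,p_2)$. By Theorem \ref{Torelli}, the variety $X_C$ determines these points up to isomorphism of the pointed curves. So the varieties $X_C$ have two moduli along a surface in $\overline{M}_g$ which is contracted by the classical Torelli map.
\end{example}

\begin{example}
Let $C$ be the maximally degenerate stable curve whose dual graph is a trivalent graph $\Upsilon$ of genus $g$. Then $X_C$ determines $\Upsilon$, and
\[
\op{Aut}(X_C)\cong H^1(\Upsilon,\mu_r)\rtimes(\op{Aut}(\Upsilon)\times\ZZ/2).
\]
The smoothing parameters of the $3g-3$ nodes are coordinates on the universal deformation space of $X_C$. Only $r^g$ of the $r^{2g}$ translations of a nearby $\op{SU}_{C_t}(r)$ specialize to automorphisms of $X_C$.
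\end{example}

\begin{example}\label{small}
We return to the examples in \cite{BGK}, with $C$ smooth. For $(r,g)=(2,2)$, the variety $X_C$ is $\mathbb{P}^3$, which is rigid and does not determine $C$. For $(r,g)=(2,3)$ and $C$ not hyperelliptic, it is the Coble quartic in $\mathbb{P}^7$, which deforms to a smooth quartic. For $(r,g)=(3,2)$, it is a double cover of $\mathbb{P}^8$ branched along a sextic, and it is smoothed by smoothing the sextic. In the last two cases all nearby fibers of $\mc{X}$ are singular, so these deformations do not come from the curve.
\end{example}

\end{document}
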